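\documentclass[a4paper,12pt]{amsart}
\usepackage[left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\VE}{VE^{\mathrm{challenge}}}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}

\title{Point identification of vaccine waning from the timing of enrollment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A decline in observed vaccine efficacy can reflect waning protection or the depletion of susceptible individuals. The challenge effect isolates waning, but existing analyses of conventional trials only bound it, and a recent test of waning requires an all-or-nothing vaccine. We show that vaccination dates contain the missing information. Each individual may have their own frailty and their own trajectory of protection, with an unspecified joint distribution, and exposure is unmeasured. If cohorts vaccinated on different dates are comparable, and contact rates follow a common epidemic curve, then the entire challenge effect curve is point identified from one site with an arbitrarily short enrollment window. This holds for epidemic waves of SIR type and for a generic epidemic curve. The identification is H\"older stable, which gives confidence bands that are valid whatever the shape of the epidemic and that shrink at a polynomial rate under a wave. With fresh entry cohorts, even the distribution of the individual trajectories is generically identified. Finally, two cohorts suffice, and one does not, for a finite-sample test that is valid for every mode of action and consistent against all monotone waning.
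\end{abstract}

\maketitle

\section{Introduction}\label{SEC: Intro}

Consider a placebo-controlled trial in which one participant in ten is susceptible to the pathogen. Infectious contacts occur at random, on average once in each of two follow-up intervals, and the vaccine blocks each contact with probability $0.8$ at all times. Nothing wanes in this trial. Yet the ratio of incidences in the two arms rises from $IR_1=0.29$ to $IR_2=0.64$. Exactly the same expected counts arise from an all-or-nothing vaccine that protects $71\%$ of its recipients in the first interval and only $58\%$ in the second.

Now add a second cohort in which contacts occur half as often. After two intervals its placebo risk is $6.3\%$, which the first cohort reached after one interval. Compare the vaccine arms at these two moments. Under the first vaccine, the risk is $1.8\%$ in both cohorts, because only the number of contacts matters. Under the second vaccine, it is $2.3\%$ in the slow cohort and $1.8\%$ in the fast one. The second cohort separates the two explanations, although neither contacts nor susceptibility were measured.

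The ambiguity in the first cohort goes back to \citet{smith}, and \citet{halloran} posed its resolution as an open challenge. Parametric frailty models can resolve it \citep{kanaan}, but the answer then depends on the model \citep[see also][]{fay}. \citet{janvin} defined waning through the challenge effect, which compares outcomes under a controlled exposure after a period of isolation, and derived sharp bounds for it. The bounds are often wide. \citet{perenyi} gained power by testing $IR_1=IR_2$, but, as they note, this is a joint test of no waning and all-or-nothing protection. In our example $IR_1/IR_2=0.45$ without any waning. \citet{musta} showed that one pair of survival curves can fit both waning and its absence.

Other approaches use additional information. \citet{ashby} use infections that the vaccine does not target, and \citet{lipsitch} use vaccination before the pathogen circulates. Analyses of staggered entry and placebo crossover use vaccination dates \citep{follmann,lin,he}, but they target a population hazard ratio, which remains affected by depletion. \citet{perenyi} name deferred vaccination designs and multivalued exposure as open directions.

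Here we show that vaccination dates can identify the challenge effect itself (Theorem~\ref{THM: ident}). The result requires no parametric frailty distribution, no specified mode of action, no waning curve shared between individuals, and no knowledge of the force of infection. The identification is stable (Theorem~\ref{THM: stab}), and it extends to the distribution of individual waning (Theorem~\ref{THM: law}). We also turn the comparison in our example into a test (Theorem~\ref{THM: test}). These gains come from two conditions that \citet{janvin} do not impose: the cohorts must be comparable, and individual contact rates must follow a common curve.

Our arguments have several antecedents. \citet{gomes} and \citet{margheri} studied how heterogeneity makes measured efficacy depend on the intensity of transmission. In econometrics, observed covariates are used to separate duration dependence from frailty \citep{elbers,mccall,abbring,brinch}, and \citet{vandenberg} use calendar time for this purpose under a common duration profile. Analytic continuation is a standard tool in that literature and in random coefficient models \citep{gaillac}. In our setting the unobserved heterogeneity is a whole function of time, the only variation is a shift of one curve, and that curve is itself unobserved.

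\section{Observed Data Structure}\label{SEC: Data}

Consider i.i.d.\ individuals, each with an entry date $V\in[0,w]$, where $w>0$. On that date they receive vaccine ($A=1$) or placebo ($A=0$) by blinded randomization. We call $u\in[0,\tau]$ the vaccine age, and write $T=w+\tau$. Let $Y(u)$ indicate that the outcome has occurred by time $V+u$. Suppose that $V$ has a density bounded away from zero and that both arms have positive probability. The data determine
$$
S_a(v,u)=P\{Y(u)=0\mid V=v,A=a\}.
$$

To describe exposure, suppose that an individual makes infectious contacts as a Poisson process with rate $U\lambda(t)$. Here $\lambda$ is the epidemic curve and $U\in[0,1]$ is the individual's relative contact rate. Each contact carries a random dose. Averaged over doses, it causes the outcome with an individual probability $\pi_0$ without vaccination and $\pi_1(u)$ at vaccine age $u$. We write $Z=U\pi_0$ for the frailty and $R(u)=U\pi_1(u)$ for the trajectory of susceptibility after vaccination. This motivates our first assumption.

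\begin{assumption}[Common exposure clock]\label{ASS: clock}
There is a continuous function $X(v,u)\ge0$, non-decreasing in $u$, such that, given $V=v$ and $(Z,R)$, the probability that $Y(u)=0$ is $\exp\{-ZX(v,u)\}$ under placebo and $\exp\{-H_u[X(v,\cdot)]\}$ under vaccine, where
\begin{equation}\label{EQ: H}
H_u[x]=Zx(0)+\int_0^u R(s)\,dx(s).
\end{equation}
Here $Z$ and $R(u)$ lie in $[0,1]$, $E[Z]>0$, and $R$ is right-continuous with total variation at most some constant $B$.
\end{assumption}

\begin{assumption}[Comparable cohorts]\label{ASS: comp}
The distribution $\mu$ of $(Z,R)$ does not depend on $V$.
\end{assumption}

The function $X(v,\cdot)$ is the cumulative exposure of cohort $v$, and $X(v,0)$ is its exposure before vaccination. Neither $X$ nor $\mu$ is known. Leaky and all-or-nothing protection are both allowed, in any mixture. Protection may build up and decline differently in each individual, and contact rates may be associated with susceptibility. Assumption~\ref{ASS: clock} does require that susceptibility under placebo is constant in time, and that a contact which fails to cause the outcome leaves no immunity.

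For a single site, let $\lambda$ be positive and continuous, and let $\Lambda(t)=x_0+\int_0^t\lambda$ with $x_0\ge0$. The two standard designs give
\begin{equation}\label{EQ: design}
X(v,u)=\Lambda(v+u)-(1-\kappa)\Lambda(v),\qquad \kappa\in\{0,1\}.
\end{equation}
Under \emph{fresh entry} ($\kappa=0$), exposure starts at enrollment, as for birth cohorts, recruits or travelers. In a \emph{closed population} ($\kappa=1$), later entrants have already been depleted by the epidemic. Individuals who had the outcome before their entry date are then not treated, but they are counted, with $Y(0)=1$. This covers rolling enrollment with recorded screening. It also covers deferred vaccination with a retained placebo arm, where randomizing $V$ guarantees Assumption~\ref{ASS: comp}. In both designs $\mu$ describes the population before any of the exposure counted in $X$.

\begin{definition}[Challenge effect]
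$$
\VE(u)=1-\rho(u),\qquad \rho(u)=\frac{E[R(u)]}{E[Z]}.
$$
\end{definition}

If $U$ is independent of $(\pi_0,\pi_1)$, which corresponds to exposure exchangeability, then $\rho(u)=E[\pi_1(u)]/E[\pi_0]$. This is the estimand of \citet{janvin}: the risk ratio under one controlled exposure after isolation until $u$. Otherwise, it is the same estimand with individuals weighted by their contact rates.

We call a pair $(X,\mu)$ satisfying Assumptions~\ref{ASS: clock} and~\ref{ASS: comp} a \emph{model}. The challenge effect is \emph{identified} at a model if every model with the same $S_0$ and $S_1$ has the same $\rho$ on $[0,\tau)$. The competing model need not have the form \eqref{EQ: design}. Finally, $\M(M,B,m)$ denotes the models with $X\le M$, variation bound $B$, and $E[Z]\ge m>0$. Every model belongs to such a class.

\section{Identification of the challenge effect}\label{SEC: Ident}

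We first record why more than one cohort is needed. Say that there is no waning if $R$ is constant on $[0,\tau)$ with probability one.

\begin{proposition}[One cohort is not enough]\label{PROP: one}
Suppose that one cohort is observed, with event counts recorded in finitely many intervals. A test with level $\alpha$ under all models with no waning has power at most $\alpha$ against every alternative.
\end{proposition}

The role of entry dates is easiest to see with two intervals and binary exposure, the setting of \citet{perenyi}. The next result does not use Assumption~\ref{ASS: clock}. Let three fresh cohorts enter at the start of calendar intervals $v=1,2,3$, and let $E_v$ indicate exposure in calendar interval $v$, if at risk. Let $\Delta Y_k$ indicate a first event in the $k$th interval of follow-up. Write $W_1^a=\Delta Y_1^{a,e_1=1}$ and $W_2^a=\Delta Y_2^{a,e_1=0,e_2=1}$ for the outcomes under challenge.

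\begin{proposition}[Three cohorts with binary exposure]\label{PROP: three}
Suppose that $\Delta Y_1=E_VW_1^A$ and $\Delta Y_2=(1-\Delta Y_1)E_{V+1}W_2^A$ whenever these intervals are observed. Suppose that $V$, $A$, $(E_1,E_2,E_3)$ and $(W_k^a)_{k,a}$ are mutually independent, that $P(E_v=1)>0$, and that $E[W_1^0]=E[W_2^0]>0$. For $v=1,2$ define
$$
y_a(v)=\frac{E[\Delta Y_2\mid A=a,V=v]}{E[\Delta Y_1\mid A=0,V=v+1]}.
$$
If $y_0(1)\ne y_0(2)$, then
$$
1-\VE_2:=\frac{E[W_2^1]}{E[W_2^0]}
=\frac{y_1(1)\{1-y_0(2)\}-y_1(2)\{1-y_0(1)\}}{y_0(1)-y_0(2)}.
$$
\end{proposition}
Both propositions are proved in Appendix~\ref{APP: props}.

The exposures in Proposition~\ref{PROP: three} may be arbitrarily dependent, and so may the challenge outcomes. The quantity $1-y_0(v)$ measures the depletion of cohort $v$, and the formula extrapolates $y_1$ linearly to a cohort with no depletion. With repeated exposures the relation is no longer linear, and it involves the whole distribution of $R$. Our main result shows that the extrapolation is still determined by the data.

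\begin{definition}[Wave]\label{DEF: wave}
The function $\Lambda$ is a \emph{wave} if $\Lambda(t)=G(e^{rt})$, where $r>0$ and $G$ is real-analytic on $[0,e^{rT}]$, with $G(0)=0$ and $G'>0$. This formula also defines $\Lambda$ for $t<0$. When $\kappa=0$, we require in addition that $\Lambda(v+\tau)-\Lambda(v)$ attains its maximum over $v\le w$ at some $v\ge0$.
\end{definition}

Exponential, logistic and SIR epidemics have the form $G(e^{rt})$, whatever their parameters (Appendix~\ref{APP: main}). The extra condition for fresh entry holds, for example, if enrollment opens before the cohort attack rate peaks. We call a set of epidemic curves \emph{residual} if it contains a countable intersection of open dense subsets of $\mathcal E=\{\lambda\in C[0,T]:\lambda>0\}$.

\begin{theorem}[Point identification]\label{THM: ident}
Suppose that Assumptions~\ref{ASS: clock} and~\ref{ASS: comp} hold. For every $\mu$, the challenge effect is identified in each of the following cases.
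\begin{enumerate}[label=(\roman*)]
\item $X$ has the form \eqref{EQ: design} and $\Lambda$ is a wave.
\item $X$ has the form \eqref{EQ: design} and $\lambda$ belongs to a residual set that depends only on $(\kappa,x_0,w,\tau)$.
\item $X(v,u)=q(v)g(u)$, where $q>0$ is continuous and non-constant, and $g\ge0$ is continuous and strictly increasing.
\end{enumerate}
\end{theorem}
The proof is in Appendices~\ref{APP: lemma} and~\ref{APP: main}.

Cases (i) and (ii) concern a single site, and $w$ may be arbitrarily small. In case (iii), $V$ can be any variable that rescales exposure. This is the classical source of identification in duration analysis \citep{elbers,mccall,abbring}, and we include it because the same proof applies.

The reasoning behind case (i) is as follows. The placebo arm reveals the exposure of every cohort up to one unknown analytic change of scale. A cohort vaccinated long before the epidemic would suffer almost no depletion, so its incidence ratios would reveal the challenge effect. No such cohort is enrolled. However, under a wave the risks are analytic functions of the entry date. Two models that agree on the enrolled cohorts therefore agree on that early cohort, and the change of scale cancels in the ratio.

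An identified parameter need not be estimable \citep{heckman}, and no real epidemic is exactly a wave. The next result addresses both concerns. Norms are suprema over all arguments, including $a$.

\begin{theorem}[Stability]\label{THM: stab}
Fix $M,B,m$ and a wave, and let $X^*$ be given by \eqref{EQ: design} for that wave. There are constants $C<\infty$ and $\gamma>0$ such that any two models $(X,\mu)$ and $(\wt X,\wt\mu)$ in $\M(M,B,m)$ satisfy
$$
\sup_{0\le u\le\tau}\left|\int_0^u\{\rho(s)-\wt\rho(s)\}\,ds\right|
\le C\big(\|S-\wt S\|+\|X-X^*\|\big)^{\gamma}.
$$
\end{theorem}

Neither model has to be a wave. Thus, whenever the true epidemic is close to a wave, the sharp bounds on interval averages of the challenge effect are narrow. Closeness is measured in cumulative exposure, so short fluctuations in the force of infection have little influence.

\begin{remark}[Some condition on the epidemic is necessary]\label{REM: const}
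Let $\lambda\equiv1$ and $Z\equiv1$, in either design. Suppose that $R\equiv0$ or $R\equiv1$, each with probability $1/2$. Then $S_1(v,u)=S_1(v,0)(1+e^{-u})/2$. The deterministic trajectory $R(u)=1/(1+e^u)$ gives the same data and a different challenge effect. Genericity in Theorem~\ref{THM: ident}(ii) is a topological statement, and it does not certify any particular curve. The inference in Section~\ref{SEC: Est} is valid without such a certificate.
\end{remark}

The challenge effect is an average. It does not say whether everyone loses a little protection or a few lose all of it, and its trend can differ from the individual trends \citep{musta}. Generically, the trial answers these questions too.

\begin{theorem}[Distribution of individual waning]\label{THM: law}
Fix $\kappa$ and $x_0$. There is a residual set of curves $\lambda$ with the following property. Let $(X,\mu)$ satisfy \eqref{EQ: design} with the curve $\lambda$, and let $(\wt X,\wt\mu)$ be a model with the same $S_0$ and $S_1$.
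\begin{enumerate}[label=(\roman*)]
\item If $\kappa=0$ and $\wt X$ also arises from fresh entry, then $\wt X=cX$ for some $c>0$. Moreover, $c\wt Z$ has the distribution of $Z$, and the path $c\wt R$ has the distribution of the path $R$ on $[0,\tau)$.
\item If $\kappa=1$ and $\wt X=cX$ for some $c>0$, then $(c\wt Z,c\wt R)$ has the joint distribution of $(Z,R)$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{APP: law}.

In both cases the proportion of individuals whose protection wanes is identified. In case (ii), where cumulative exposure is known up to scale, so is the distribution of the individual effects $R(\cdot)/Z$ among those with $Z>0$. Frailty, mode of action and waning are then all separated.

\section{A formal test}\label{SEC: Test}

Detecting waning takes less than quantifying it. In this section there are only two comparable cohorts, $V\in\{1,2\}$, and the epidemic curves are unrestricted. Write $X_j=X(j,\cdot)$. Suppose that both functions are strictly increasing and that $X_1(0)=X_2(0)$, as holds under fresh entry.

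\begin{hypothesis}[No individual waning]\label{HYP: null}
With probability one, $R$ is constant on $[0,\tau)$.
\end{hypothesis}

The constant may vary between individuals, so the hypothesis includes leaky vaccines. A gradual build-up of protection also violates it, and the test is intended for trials in which little exposure occurs during the build-up. Define the discordance
$$
d=\max_{j\ne k}\ \sup_{s,t\in[0,\tau]}\ \min\big\{S_0(k,t)-S_0(j,s),\ S_1(j,s)-S_1(k,t)\big\}\ \ge0 .
$$
It is positive when one cohort, at some time, has a higher placebo risk but a lower vaccine risk than the other cohort has at some possibly different time. Equivalently, $d=0$ when the plots of vaccine risk against placebo risk coincide on their common range.

\begin{theorem}[Complete test]\label{THM: test}
Suppose that Assumptions~\ref{ASS: clock} and~\ref{ASS: comp} hold for the two cohorts.
\begin{enumerate}[label=(\roman*)]
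\item The proportion of individuals with non-constant $R$ is at least $d$. In particular, Hypothesis~\ref{HYP: null} implies $d=0$.
\item Suppose that $R$ is non-decreasing with probability one. Then $d=0$ if and only if, with probability one, the measure $dR$ has no mass on
$$
O=\{u\in(0,\tau):S_0(1,u)\ne S_0(2,u)\}.
$$
In particular, if the placebo curves do not meet on $(0,\tau)$, then $d=0$ is equivalent to Hypothesis~\ref{HYP: null}.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{APP: test}.

Monotonicity is needed only for power. Under it, no frailty distribution can hide waning that occurs at vaccine ages where the placebo curves differ. Together with Proposition~\ref{PROP: one}, this shows that two is the smallest number of cohorts for which waning is testable without restricting heterogeneity.

\section{Estimation}\label{SEC: Est}

We assume complete follow-up. Under censoring, any valid simultaneous bands for the survival curves can replace those used below.

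For the test, let $\widehat d$ be the discordance of the four empirical survival curves. Let $n_*$ be the smallest of the four group sizes, and put $e_\alpha=\{\log(8/\alpha)/(2n_*)\}^{1/2}$. We reject Hypothesis~\ref{HYP: null} when $\widehat d>2e_\alpha$.

For the challenge effect, suppose that the true model lies in a specified class $\M(M,B,m)$, and that $X$ is Lipschitz in $v$ with a specified constant $K$. Under \eqref{EQ: design}, any upper bound on $\lambda$ will do for $K$. With $n$ participants, divide $[0,w]$ into $J=\lceil n^{1/3}\rceil$ equal bins. Let $n_{aj}$ and $\widehat S_{aj}$ be the size and the empirical survival curve of arm $a$ in bin $j$. Retain every model in $\M(M,B,m)$ that satisfies
\begin{equation}\label{EQ: band}
|\wt S_a(v,u)-\widehat S_{aj}(u)|\le\left\{\frac{\log(4J/\alpha)}{2n_{aj}}\right\}^{1/2}+\frac{(B+2)Kw}{J}
\end{equation}
for all $a,j,u$ and all $v$ in bin $j$. Empty groups impose no constraint. For each interval $I\subset[0,\tau]$, report the range of the average challenge effect over $I$ among the retained models.

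\begin{proposition}[Finite-sample inference]\label{PROP: inf}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The test has level $\alpha$. Its power is at least $1-\alpha'$ whenever $d>2e_\alpha+2e_{\alpha'}$.
\item For every sample size and every epidemic curve satisfying the specified bounds, the reported ranges cover the true averages, simultaneously over $I$, with probability at least $1-\alpha$.
\item For fixed $I$, the length of the range is $O_P\{(n^{-1/3}\sqrt{\log n}+\|X-X^*\|)^\gamma\}$, where $X^*$ and $\gamma$ are as in Theorem~\ref{THM: stab}. The length also tends to zero in probability for every $\lambda$ in the residual set constructed for Theorem~\ref{THM: ident}(ii).
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{APP: inf}.

The test detects discordances of order $n_*^{-1/2}$ and needs none of the constants $M,B,m,K$. The band does not require the analyst to assume or fit a wave. The shape of the epidemic affects its width but not its validity.

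\section{Discussion}

When a trial is summarized by one pair of survival curves, waning cannot be separated from depletion. That summary discards the vaccination dates. We have shown that cohorts which meet the epidemic at different vaccine ages can reveal the presence of waning, its magnitude, and its distribution across individuals, without a model for frailty or for the mode of action.

The assumptions deserve scrutiny in applications. Assumption~\ref{ASS: clock} fails if a new variant changes the protection against a contact, or if the ranking of individual contact rates changes during follow-up. Assumption~\ref{ASS: comp} can fail if high-risk participants are recruited first, although randomizing the vaccination date prevents this. Measured covariates can be handled by applying the results within strata.

Quantification is also harder than detection. The exponent $\gamma$ comes from an extrapolation and may be small, particularly when the enrollment window is short or depletion is strong. We have not determined the optimal exponent, given an efficient algorithm for the band, or analyzed trial data. These are natural next steps. For design, the results suggest spreading vaccination dates across different phases of the epidemic and reporting incidence by entry cohort as well as by time since vaccination.

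\section*{Online Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proofs of Propositions \ref{PROP: one} and \ref{PROP: three}}\label{APP: props}

\begin{proof}[Proof of Proposition~\ref{PROP: one}]
Let $0=u_0<\dots<u_K=\tau$, and let $p_{ak}$ be the probability of an event in $(u_{k-1},u_k]$ in arm $a$ under the alternative. For $N>1$, let $X$ be piecewise linear, with $X(0)=0$ and $X(u_k)=N^{2k}$ for $k\ge1$. Let $Z=N^{1-2k}$ with probability $p_{0k}$, and $Z=0$ otherwise. Let $R\equiv N^{1-2k}$ with probability $p_{1k}$, and $R\equiv0$ otherwise. There is no waning in this model.

An individual with susceptibility $N^{1-2k}$ has cumulative hazard at most $1/N$ at $u_{k-1}$ and equal to $N$ at $u_k$. Hence the interval probabilities converge to $(p_{ak})$ as $N\to\infty$. At a fixed sample size, the rejection probability is continuous in these probabilities, so it is at most $\alpha$ at the limit. If events before entry are also recorded, treat them as one more initial interval, during which both arms have susceptibility $Z$; give the individuals assigned to later intervals values of $Z$ and $R$ as above, with probabilities conditional on not being assigned to the initial one.
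\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP: three}]
Put $q_v=P(E_v=1\mid E_{v+1}=1)$ and $c_a=E[W_1^aW_2^a]/E[W_1^0]$. By independence,
\begin{align*}
E[\Delta Y_2\mid A=a,V=v]&=P(E_{v+1}=1)\big(E[W_2^a]-q_vE[W_1^aW_2^a]\big),\\
E[\Delta Y_1\mid A=0,V=v+1]&=P(E_{v+1}=1)E[W_1^0].
\end{align*}
Thus $y_0(v)=1-q_vc_0$ and $y_1(v)=1-\VE_2-q_vc_1$. The denominator in the stated formula is $c_0(q_2-q_1)$, and the numerator is $(1-\VE_2)\,c_0(q_2-q_1)$.
\end{proof}

\subsection{A continuation lemma}\label{APP: lemma}

Integration by parts in \eqref{EQ: H} gives
$$
H_u[x]=\{Z-R(0)\}x(0)+R(u)x(u)-\int_{(0,u]}x\,dR .
$$
This defines $H_u$ as a linear functional on all continuous complex functions $x$, and
\begin{equation}\label{EQ: Hbound}
|H_u[x]|\le(B+2)\|x\|.
\end{equation}
Let $L(x)=E[e^{-xZ}]$. This is an entire function, strictly decreasing on the real line, with $|L'(x)|\le e^{|x|}$ everywhere and $|L'|\le1$ on $[0,\infty)$. We have $S_0=L(X)$. Tildes refer to a second model.

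\begin{lemma}\label{LEM: cont}
Fix $M,B,m$ and put $\eta=me^{-M-1}/2$. Let $0<b_0<b_1$, and let $v\mapsto z(v)$ map $[0,w]$ onto $[b_0,b_1]$. Let $\Omega$ be a complex neighborhood of $[0,b_1]$. Let $\xi(z,s)$ be continuous on $\Omega\times[0,\tau]$, holomorphic in $z$, and real for real $z$. Suppose that $\xi(0,\cdot)=0$, that $g=\partial_z\xi(0,\cdot)$ is monotone, and that
\begin{equation}\label{EQ: range}
\xi_{\max}:=\max_{[0,b_1]\times[0,\tau]}\xi\ \le\ \max_{[b_0,b_1]\times[0,\tau]}\xi+\eta .
\end{equation}
Then there are $C<\infty$ and $\gamma>0$ such that any two models in $\M(M,B,m)$ satisfy
$$
\sup_{u}\left|\int_0^u(\rho-\wt\rho)\,dg\right|\le C(\varepsilon+\delta)^\gamma ,
$$
where $\varepsilon=\|S-\wt S\|$ and $\delta=\sup_{v,s}|X(v,s)-\xi(z(v),s)|$.
\end{lemma}

\begin{proof}
Constants below do not depend on the two models or on $u$. Put $\sigma=\varepsilon+\delta$. Since $0\le\rho,\wt\rho\le1/m$, we may assume that $\sigma\le\eta$. Let $N$ be the maximum of $|\xi|$ on $[0,b_1]\times[0,\tau]$.

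\emph{Step 1: the range of $L\circ\xi$.} By \eqref{EQ: range}, there is $(v,s)$ with $0\le\xi_{\max}\le X(v,s)+\delta+\eta$. Therefore
$$
L(\xi_{\max})\ge S_0(v,s)-\delta-\eta\ge\wt S_0(v,s)-2\eta\ge\wt L(M)-2\eta\ge\wt L(M+1).
$$
The last inequality holds because $-\wt L'(x)\ge me^{-x}$ for $x\ge0$. By Jensen's inequality, $L(-N)\le e^N\le\wt L(-N/m)$. Hence, for all $z\in[0,b_1]$ and $s\in[0,\tau]$,
$$
L\{\xi(z,s)\}\in\mathcal J:=\wt L\big([-N/m,M+1]\big).
$$

\emph{Step 2: a uniform inverse.} Let $Q$ be the rectangle $-N/m-1<\operatorname{Re}x<M+2$, $|\operatorname{Im}x|<1$. On $Q$,
$$
\operatorname{Re}\{-\wt L'(x)\}=\wt E\big[Ze^{-Z\operatorname{Re}x}\cos(Z\operatorname{Im}x)\big]\ge c_0:=me^{-M-2}\cos1 .
$$
Integrating along segments gives $|\wt L(x)-\wt L(y)|\ge c_0|x-y|$ on $Q$. So $\wt L$ has a holomorphic inverse $\wt L^{-1}:\wt L(Q)\to Q$ with Lipschitz constant $1/c_0$. The open unit disc around each point of $[-N/m,M+1]$ lies in $Q$. By Rouch\'e's theorem, $\wt L(Q)$ therefore contains every point at distance less than $c_0$ from $\mathcal J$.

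Let $\Omega_\zeta$ be the open $\zeta$-neighborhood of $[0,b_1]$. By uniform continuity, choose $\zeta>0$ such that its closure lies in $\Omega$ and
$$
|\xi(z,s)-\xi(z_0,s)|<\min(1,c_0e^{-N-1})
$$
whenever $z_0\in[0,b_1]$ and $|z-z_0|<\zeta$. By Step 1 and the bound on $L'$,
$$
\wt\xi(z,s)=\wt L^{-1}\big[L\{\xi(z,s)\}\big]
$$
is well defined on $\Omega_\zeta\times[0,\tau]$. It is continuous, holomorphic in $z$, and takes values in the bounded set $Q$.

\emph{Step 3: the placebo arm determines $\wt X$.} Since $\wt X(v,s)\in Q$ and $\wt L(\wt X)=\wt S_0$,
$$
|\wt\xi(z(v),s)-\wt X(v,s)|\le c_0^{-1}\big|L\{\xi(z(v),s)\}-\wt S_0(v,s)\big|\le c_0^{-1}(e^N\delta+\varepsilon).
$$

\emph{Step 4: continuation of the vaccine arm.} Define
$$
D_u(z)=E\big[\exp\{-H_u[\xi(z,\cdot)]\}\big]-\wt E\big[\exp\{-H_u[\wt\xi(z,\cdot)]\}\big].
$$
By \eqref{EQ: Hbound}, $D_u$ is holomorphic and uniformly bounded on $\Omega_\zeta$. At $z=z(v)$, its first term is within a constant multiple of $\delta$ of $S_1(v,u)$. By Step 3, its second term is within a constant multiple of $\sigma$ of $\wt S_1(v,u)$. Thus, for some constant $C_1$,
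$$
|D_u|\le C_1\ \text{ on }\Omega_\zeta,\qquad |D_u|\le C_1\sigma\ \text{ on }[b_0,b_1].
$$
Let $\omega$ be the harmonic function on the connected domain $\Omega_\zeta\setminus[b_0,b_1]$ with boundary values $1$ on $[b_0,b_1]$ and $0$ on $\partial\Omega_\zeta$. The maximum principle for the subharmonic function $\log|D_u|$ gives $|D_u(z)|\le C_1\sigma^{\omega(z)}$. This is the two-constants theorem \citep[Section 4.3]{ransford}. Let $\gamma>0$ be the minimum of $\omega$ on the circle $|z|=\min(b_0,\zeta)/2$. As $\sigma\le1$, Cauchy's estimate yields $|D_u'(0)|\le C_2\sigma^\gamma$.

\emph{Step 5: the derivative at zero.} We have $\xi(0,\cdot)=\wt\xi(0,\cdot)=0$ and, by the chain rule, $\partial_z\wt\xi(0,\cdot)=(E[Z]/\wt E[Z])\,g$. Also,
$$
E\big[H_u[g]\big]=E[Z]\left\{g(0)+\int_0^u\rho\,dg\right\},
$$
and likewise in the second model. Consequently
$$
D_u'(0)=-E[Z]\int_0^u(\rho-\wt\rho)\,dg .
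$$
Since $E[Z]\ge m$, the lemma follows.
\end{proof}

\subsection{Proofs of Theorems \ref{THM: ident} and \ref{THM: stab}}\label{APP: main}

We first verify the examples given after Definition~\ref{DEF: wave}. Suppose that $\Lambda'=f(\Lambda)$ and $\Lambda(0)>0$. Let $f$ be real-analytic on $[0,\Lambda(T)]$ and positive on $(0,\Lambda(T)]$, with $f(0)=0$ and $f'(0)=r>0$. The SIR epidemic emerging from the disease-free state, with transmission rate $\beta$ and recovery rate $\nu<\beta$, has $f(x)=\beta(1-e^{-x})-\nu x$. Linear and quadratic $f$ give the exponential and logistic curves. The function
$$
\phi(x)=x\exp\left[\int_0^x\left\{\frac r{f(y)}-\frac1y\right\}dy\right]
$$
is real-analytic, with $\phi(0)=0$, $\phi'>0$ and $\phi'/\phi=r/f$. Hence $\phi\{\Lambda(t)\}=\phi\{\Lambda(0)\}e^{rt}$, and $G(z)=\phi^{-1}[\phi\{\Lambda(0)\}z]$ has the required form. Multiplying $\Lambda$ by a positive constant preserves this form.

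\begin{proof}[Proof of Theorem~\ref{THM: stab}]
Apply Lemma~\ref{LEM: cont} with
\begin{equation}\label{EQ: xi}
\xi(z,s)=G(ze^{rs})-(1-\kappa)G(z),\qquad z(v)=e^{rv},\qquad [b_0,b_1]=[1,e^{rw}].
\end{equation}
Then $\xi(z(v),s)=X^*(v,s)$ and $g(s)=G'(0)(e^{rs}-1+\kappa)$. Condition \eqref{EQ: range} holds even with $0$ in place of $\eta$. For $\kappa=1$ this is because $G$ increases, and for $\kappa=0$ it follows from the last condition in Definition~\ref{DEF: wave}.

The lemma bounds $\Phi(u)=\int_0^ue^{rs}(\rho-\wt\rho)\,ds$, uniformly in $u$. Integration by parts gives
$$
\left|\int_0^u(\rho-\wt\rho)\,ds\right|=\left|e^{-ru}\Phi(u)+r\int_0^ue^{-rs}\Phi(s)\,ds\right|\le\|\Phi\|. \qedhere
$$
\end{proof}

This proof used the monotonicity of $G$ only to verify \eqref{EQ: range}. The same bound therefore holds for every polynomial $G$ with $G(0)=0$ and $G'(0)\ne0$ for which \eqref{EQ: xi} satisfies \eqref{EQ: range}. We use this observation for part (ii).

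\begin{proof}[Proof of Theorem~\ref{THM: ident}]
Any two models lie in a common class $\M(M,B,m)$, and $\rho$ is right-continuous by dominated convergence.

(i) Apply Theorem~\ref{THM: stab} with $X=X^*$ and $S=\wt S$.

(iii) Apply Lemma~\ref{LEM: cont} with $\xi(z,s)=zg(s)$ and $z(v)=q(v)$. It gives $\rho=\wt\rho$ almost everywhere with respect to $dg$. This measure charges every interval, so right-continuity gives equality on $[0,\tau)$.

(ii) If $\kappa=0$, then $x_0$ plays no role and we set it to zero. Fix an integer $k\ge1$. Let $\M_k=\M(k,k,1/k)$, and let $\eta$ be the corresponding constant in Lemma~\ref{LEM: cont}.

Given $\lambda\in\mathcal E$, choose $f\in C^1[0,e^T]$ with $f(z)=\Lambda(\log z)$ for $z\ge1$, with $f(0)=0$ and $f'(0)\ne0$, and with $-\eta/8\le f\le x_0+\eta/8$ on $[0,1]$. Approximate $f$ in $C^1$ by polynomials $G$ with $G(0)=0$ and $G(1)=x_0$. For a sufficiently close approximation,
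$$
G'(0)\ne0,\qquad G'>0\text{ on }[1,e^T],\qquad -\eta/4\le G\le x_0+\eta/4\text{ on }[0,1].
$$
The curve $\lambda^*(t)=e^tG'(e^t)$ belongs to $\mathcal E$ and can be made arbitrarily close to $\lambda$.

We check \eqref{EQ: range} for \eqref{EQ: xi} with $r=1$. If $\kappa=1$, then $\xi\le G(e^T)+\eta/4=\xi(e^w,\tau)+\eta/4$. If $\kappa=0$ and $0\le z\le1$, then
$$
\xi(z,s)=G(ze^s)-G(z)\le G(e^\tau)+\eta/2=\xi(1,\tau)+\eta/2 .
$$
So the bound of Theorem~\ref{THM: stab} holds in $\M_k$, with constants $C,\gamma$ depending on $G$ and $k$, for the function $X^*$ generated by $\lambda^*$. A curve $\lambda'\in\mathcal E$ generates a function $X$ with $\|X-X^*\|\le T\|\lambda'-\lambda^*\|$. Let $\mathcal O_k$ be the union, over all the polynomials $G$ just constructed, of the sets
\begin{equation}\label{EQ: ball}
\{\lambda'\in\mathcal E:\ C(T\|\lambda'-\lambda^*\|)^\gamma<1/k\}.
\end{equation}
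Then $\mathcal O_k$ is open and dense.

Let $\lambda\in\bigcap_k\mathcal O_k$, and consider two models with $S=\wt S$, the first generated by $\lambda$. Both belong to $\M_k$ for all large $k$. Hence $\sup_u|\int_0^u(\rho-\wt\rho)\,ds|<1/k$ for all large $k$, and so $\rho=\wt\rho$ on $[0,\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{THM: law}}\label{APP: law}

\begin{proof}
\emph{Step 1: the scale under fresh entry.} Let $\kappa=0$. Equality of the placebo arms gives $\wt X=h(X)$, where $h=\wt L^{-1}\circ L$ is real-analytic on $[0,\max X]$ and $h'>0$. For small $v,s\ge0$, we have $X(0,v+s)=X(0,v)+X(v,s)$, and the same identity holds for $\wt X$. Since $\lambda>0$, the pair $(X(0,v),X(v,s))$ ranges over all sufficiently small non-negative pairs. Thus $h$ is additive near zero. By continuity and analyticity, $h(x)=cx$ throughout. Then $L(x)=\wt L(cx)$ on an interval, so $Z$ and $c\wt Z$ have the same distribution.

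In both cases of the theorem, the distributions of $(\kappa Z,R)$ and $(\kappa c\wt Z,c\wt R)$ now give the same expectation to each function
$$
F_{\lambda,v}=\exp\left\{-\kappa Z\Lambda(v)-\int_0^\tau R(s)\lambda(v+s)\,ds\right\},\qquad v\in[0,w].
$$
We show that, for a residual set of $\lambda$, these expectations determine the distribution.

\emph{Step 2: coordinates.} Fix $\beta_1,\beta_2,\ldots\in[1,2]$ that are linearly independent over the rationals, and put
$$
\ell_j=\kappa Z+\beta_j\int_0^\tau e^{\beta_js}R(s)\,ds .
$$
Suppose that $c'+\beta_j\int e^{\beta_js}\,d\nu(s)=0$ for all $j$, where $c'$ is a constant and $\nu$ is a finite signed measure on a compact interval. The entire function $\beta\mapsto c'+\beta\int e^{\beta s}\,d\nu(s)$ then has zeros with an accumulation point, so it vanishes identically. Hence $c'=0$ and $\nu=0$.

This has two consequences. First, $(\ell_j)_{j\ge1}$ determines $(\kappa Z,R)$ as an element of $\mathbb R\times L^1[0,\tau]$. Second, by the Hahn--Banach theorem, the functions $e^{\beta_jt}$ span a dense subspace of $C^1[0,T]$.

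\emph{Step 3: exponential sums.} Let $P$ be a monomial in finitely many $\ell_j$, and let $k\ge1$ be an integer. Let $\mathcal O_{k,P}$ consist of the $\lambda\in\mathcal E$ for which some finite linear combination of the $F_{\lambda,v}$ is at distance less than $1/k$ from $P$, in the supremum norm over $0\le Z,R\le k$. This set is open.

To prove that it is dense, consider $\Lambda(t)=\sum_{j\le J}a_je^{\beta_jt}$, where all $a_j\ne0$, $\sum_ja_j=x_0$, and $J$ exceeds all indices in $P$. By Step 2 and a small perturbation of the coefficients, the positive derivatives of such functions are dense in $\mathcal E$. For these curves,
$$
F_{\lambda,v}=\exp\Big(-\sum_{j\le J}a_je^{\beta_jv}\ell_j\Big),
$$
and $(\ell_1,\dots,\ell_J)$ lies in a compact box. Let $\nu$ be a finite signed measure on that box which annihilates all $F_{\lambda,v}$, and define the entire function
$$
\Psi(z_1,\dots,z_J)=\int\exp\Big(-\sum_{j\le J}a_jz_j\ell_j\Big)\,d\nu .
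$$
The function $v\mapsto\Psi(e^{\beta_1v},\dots,e^{\beta_Jv})$ is entire and vanishes on $[0,w]$. It therefore vanishes for all imaginary $v$. By Kronecker's theorem, the corresponding points $(e^{\beta_jv})_j$ are dense in the torus $|z_1|=\dots=|z_J|=1$. So $\Psi$ vanishes on the torus, and all its Taylor coefficients are zero. Since $a_j\ne0$, the measure $\nu$ annihilates every monomial. By the Hahn--Banach theorem, $P$ lies in the closed span of the $F_{\lambda,v}$. Thus $\lambda\in\mathcal O_{k,P}$.

\emph{Step 4: conclusion.} Let $\lambda$ belong to the countable intersection of the sets $\mathcal O_{k,P}$. The expectations of $P$ under the two distributions in Step 1 differ by at most $2/k$ for all large $k$, so they are equal. The bounded variables $(\ell_j)_j$ therefore have the same joint distribution. By Helly's selection theorem, both distributions in Step 1 are supported on a compact subset of $\mathbb R\times L^1[0,\tau]$. On that set, the map $(\kappa Z,R)\mapsto(\ell_j)_j$ is continuous and injective, so it has a continuous inverse. The two distributions coincide. Finally, a right-continuous path is determined on $[0,\tau)$ by its class in $L^1$.
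\end{proof}

\subsection{Proof of Theorem \ref{THM: test}}\label{APP: test}

\begin{proof}
Write $x_0=X_1(0)=X_2(0)$.

(i) If $S_0(j,s)<S_0(k,t)$, then $X_j(s)>X_k(t)$. Every individual with constant $R$ then has
$$
H_s[X_j]=Zx_0+R\,\{X_j(s)-x_0\}\ge H_t[X_k].
$$
Hence $S_1(j,s)-S_1(k,t)$ is at most the probability that $R$ is not constant.

(ii) Let $t_j$ be the inverse of $X_j$, and put $\bar x=\min_jX_j(\tau)$. For $x_0\le x\le X_j(\tau)$, define
$$
h_j(x)=Zx_0+\int_{x_0}^xR\{t_j(y)\}\,dy,\qquad \psi_j(x)=E[e^{-h_j(x)}].
$$
Then $S_1(j,u)=\psi_j\{X_j(u)\}$, and $\psi_j$ is continuous and non-increasing.

We claim that $d=0$ if and only if $\psi_1=\psi_2$ on $[x_0,\bar x]$. If the functions agree and $X_j(s)>X_k(t)$, then $X_k(t)\le\bar x$ and
$$
S_1(j,s)\le\psi_j\{X_k(t)\}=S_1(k,t).
$$
So $d=0$. Conversely, if $\psi_j(x)>\psi_k(x)$ for some $x\in(x_0,\bar x]$, take $s=t_j(x)$ and $t=t_k(x')$ with $x'$ slightly smaller than $x$. This gives $d>0$.

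Put $\Delta(y)=R\{t_2(y)\}-R\{t_1(y)\}$. Suppose that $\psi_1=\psi_2$ on $[x_0,\bar x]$. Equating their derivatives gives, for almost every $y$,
$$
E\big[\Delta(y)e^{-h_2(y)}\big]=E\big[R\{t_1(y)\}\,\{e^{-h_1(y)}-e^{-h_2(y)}\}\big].
$$
Because $R$ is non-decreasing, $\Delta(y)$ is either zero or has the non-random sign of $t_2(y)-t_1(y)$. Since $0\le h_j\le\bar x$ on $[x_0,\bar x]$ and $R\le1$,
$$
e^{-\bar x}E|\Delta(y)|\le E|h_1(y)-h_2(y)|\le\int_{x_0}^yE|\Delta(y')|\,dy' .
$$
Gronwall's inequality gives $E|\Delta(y)|=0$ almost everywhere. By Fubini's theorem, with probability one $\Delta(y)=0$ for almost every $y$.

Take $u\in O$, say with $X_1(u)>X_2(u)$. The interval $(X_2(u),\min\{X_1(u),\bar x\})$ is non-empty, and every $y$ in it satisfies $t_1(y)<u<t_2(y)$. Choosing such a $y$ with $\Delta(y)=0$ shows that $R$ is constant near $u$. Therefore $dR(O)=0$.

Conversely, suppose that $dR(O)=0$ with probability one. Let $y\in(x_0,\bar x)$, say with $t_1(y)<t_2(y)$. Every $u\in[t_1(y),t_2(y)]$ satisfies $X_1(u)\ge y\ge X_2(u)$, and at least one inequality is strict. This interval thus lies in $O$, and $\Delta(y)=0$. It follows that $h_1=h_2$ and $\psi_1=\psi_2$ on $[x_0,\bar x]$.
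\end{proof}

\subsection{Proof of Proposition \ref{PROP: inf}}\label{APP: inf}

\begin{proof}
We use the inequality $P(\|\widehat S-S\|>e)\le2\exp(-2n'e^2)$ for the empirical survival curve of $n'$ i.i.d.\ observations \citep{massart}. We apply it conditionally on group membership.

(i) With probability at least $1-\alpha$, all four curves are within $e_\alpha$ of their expectations, and then $|\widehat d-d|\le2e_\alpha$. Under Hypothesis~\ref{HYP: null}, $d=0$ by Theorem~\ref{THM: test}, which gives the level. The same bound with $\alpha'$ gives the power.

(ii) By \eqref{EQ: Hbound}, $S_a(v,u)$ is Lipschitz in $v$ with constant $(B+2)K$. The expectation of $\widehat S_{aj}$ is an average of $S_a(v,\cdot)$ over bin $j$. A union bound over the $2J$ groups shows that the true model satisfies \eqref{EQ: band} with probability at least $1-\alpha$.

(iii) Each group has expected size at least a constant multiple of $n^{2/3}$. By a Chernoff bound, the same holds for all $n_{aj}$ with probability tending to one. The argument in (ii) and the triangle inequality then give
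$$
\sup\|\wt S-S\|=O_P(n^{-1/3}\sqrt{\log n}),
$$
where the supremum is over the retained models. The stated rate follows from Theorem~\ref{THM: stab}.

Now let $\lambda\in\bigcap_k\mathcal O_k$, and take any $k$ with $\M(M,B,m)\subset\M_k$. The curve $\lambda$ lies in one of the sets \eqref{EQ: ball}. The strict inequality defining that set persists when a sufficiently small $\varepsilon$ is added to $T\|\lambda-\lambda^*\|$. With probability tending to one, every retained model therefore satisfies $\sup_u|\int_0^u(\rho-\wt\rho)\,ds|<1/k$. Since $k$ can be arbitrarily large, the length of the range tends to zero in probability.
\end{proof}

\end{document}
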